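\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\DeclareMathOperator{\length}{length}

\title[Complete discs without labyrinths]
{Foliating the ball by complete holomorphic discs\\ without labyrinths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alarc\'on and Forstneri\v c proved that the unit ball of $\C^n$, $n>1$, has a
nonsingular holomorphic foliation by complete properly embedded discs. We give
a short self-contained proof. The foliation is the pull-back of a family of
parallel lines by an infinite composition of shears
$z\mapsto z+\lambda(z)^Nv$. The proof uses no labyrinth, no polynomial
convexity, and no approximation theorem.
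\end{abstract}

\maketitle

\section{Introduction}

Let $\B$ be the open unit ball of $\C^n$, where $n>1$, and let $\D$ be the open
unit disc of $\C$. A path $\gamma\colon[0,1)\to\B$ is \emph{divergent} if
$|\gamma(t)|\to1$ as $t\to1$. A closed submanifold of $\B$ is \emph{complete}
if every divergent path in it has infinite Euclidean length; equivalently, the
induced Riemannian metric is complete. We give a new proof of the following
result.

\begin{theorem}[Alarc\'on--Forstneri\v c \cite{AF}]\label{thm:AF}
For every $n>1$, the ball $\B\subset\C^n$ has a nonsingular holomorphic
foliation all of whose leaves are complete properly embedded holomorphic discs.
\end{theorem}

\subsection*{Previous work}
Yang \cite{Y} asked whether $\C^n$ contains bounded complete complex
submanifolds, and Jones \cite{J} gave the first examples. Complete properly
embedded curves in the ball of $\C^2$ were found by Alarc\'on and L\'opez
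\cite{AL}. Globevnik \cite{G} obtained complete hypersurfaces in every
dimension, as level sets of a holomorphic function on $\B$ that is unbounded on
every divergent path of finite length. Alarc\'on, Globevnik and L\'opez
\cite{AGL} found a complete properly embedded disc in the ball of $\C^2$, and
Alarc\'on \cite{A} found nonsingular foliations with complete leaves of
uncontrolled topology. Theorem~\ref{thm:AF} has since been extended to
pseudoconvex Runge domains, in $\C^n$ by Charpentier and Kosi\'nski \cite{CK},
and in Stein manifolds with the density property by Alarc\'on and
Forstneri\v c \cite{AF2}, with suitable changes in the description of the
leaves. See \cite{S} for a survey.

The proofs of Theorem~\ref{thm:AF} known to me, namely those in
\cite{AF,CK,AF2}, follow one scheme. It rests on four results:
\begin{enumerate}
\item the existence of a \emph{labyrinth}, a family of disjoint compact convex
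obstacles such that every divergent path of finite length meets infinitely many
of them (constructed in \cite{G}, and more simply in \cite[Section 2]{AGL});
\item the polynomial convexity of unions of a ball with finitely many
obstacles;
\item the Forstneri\v c--Rosay theorem \cite[Theorem 2.3]{FR} from
Anders\'en--Lempert theory, which is used to move the leaves off the obstacles;
\item a convergence theorem for compositions of automorphisms
\cite[Section 4.4]{F}.
\end{enumerate}

\subsection*{What is new}
The proof below uses none of these four results. By a \emph{shear} we mean a
map
\[
\theta(z)=z+\lambda(z)^Nv,
\]
where $N\ge1$ is an integer, $\lambda$ is a complex linear form on $\C^n$, and
$\lambda(v)=0$. It is a polynomial automorphism of $\C^n$, with inverse
$z\mapsto z-\lambda(z)^Nv$ and Jacobian determinant
$1+N\lambda(z)^{N-1}\lambda(v)=1$. We prove the following more explicit form of
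Theorem~\ref{thm:AF}.

\begin{theorem}\label{thm:main}
There are shears $\theta_1,\theta_2,\dots$ such that the maps
$F_k=\theta_1\circ\dots\circ\theta_k$ converge locally uniformly on $\B$ to an
injective holomorphic map $F\colon\B\to\C^n$ with $\det DF=1$, and
\begin{enumerate}
\item[(a)] the first component $f$ of $F$ is unbounded on every divergent path
of finite length;
\item[(b)] for every affine complex line $\Lambda\subset\C^n$, each connected
component of $F^{-1}(\Lambda)$ is biholomorphic to $\D$.
\end{enumerate}
\end{theorem}

\begin{proof}[Theorem~\ref{thm:main} implies Theorem~\ref{thm:AF}]
The first $n-1$ components of $F$ form a holomorphic submersion
$\B\to\C^{n-1}$. The connected components of its fibres
$F^{-1}(\{c\}\times\C)$ are the leaves of a nonsingular holomorphic foliation.
They are closed submanifolds of $\B$, hence properly embedded. They are discs
by (b). They are complete by (a), because $f$ is constant on each of them.
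\end{proof}

The idea is as follows. Let $|a|=1$. One shear of high degree changes almost
nothing inside the cylinder $|\langle z,a\rangle|=\rho$, and it makes $f$ large
outside the cylinder, except in a thin layer. We apply this to finitely many
cylinders whose exteriors cover a given spherical shell. \emph{Any finite cover
works, in any order}, and this is why no obstacles have to be arranged. The
part of the shell where $f$ is small then lies in the thin layers. The
cylinders are tangent to the sphere $|z|=\rho$, so by Pythagoras' theorem a
path in these layers moves outward very slowly.

Several ideas are borrowed. The use of thin neighbourhoods of finitely many
tangent hypersurfaces to force length is due to Alarc\'on and L\'opez, whose
\emph{tangent nets} \cite{AL} are built from real hyperplanes. They place one
curve in a net by Runge--Mergelyan approximation and desingularization, which
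loses control of its topology. Here the shears confine all leaves at once.
Playing $\sum 1/j=\infty$ against $\sum1/j^2<\infty$ goes back to Nadirashvili
\cite{N}. Deducing completeness from property (a) is Globevnik's idea \cite{G}.
Automorphisms were brought into this problem in \cite{AGL}, and infinite
compositions of shears are a classical tool \cite{RR}. Lemma~\ref{lem:discs} is
standard; it is an elementary form of the Runge domain argument in \cite{AF}.

\section{The construction}

We write $\langle z,a\rangle=\sum_i z_i\bar a_i$.

\begin{lemma}\label{lem:shear}
Let $\Phi$ be a polynomial automorphism of $\C^n$ with first component
$\varphi$. Let $K,W\subset\C^n$ be compact sets, and suppose that some linear
form $\lambda$ satisfies $|\lambda|<1$ on $K$ and $|\lambda|>1$ on $W$. Then
for all $\varepsilon,M>0$ there is a shear $\theta$ with
\[
|\Phi\circ\theta-\Phi|<\varepsilon\ \text{ on }K,
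\qquad
|\varphi\circ\theta|>M\ \text{ on }W.
\]
\end{lemma}

\begin{proof}
Let $d\ge1$ be the degree of $\varphi$, and let $h$ be its homogeneous part of
degree $d$. Since $n>1$, there is $v\ne0$ with $\lambda(v)=0$. We may assume
that $h(v)\neq0$. Indeed, $\{h\ne0\}$ is dense, so $h(Tv)\ne0$ for some
invertible matrices $T$ arbitrarily close to the identity. For $T$ close
enough, replacing $(\lambda,v)$ by $(\lambda\circ T^{-1},Tv)$ preserves the
strict inequalities on the compact sets $K$ and $W$.

Put $\theta(z)=z+\lambda(z)^Nv$ and let $N\to\infty$. On $K$ we have
$\lambda^N\to0$ uniformly, so $\Phi\circ\theta\to\Phi$ uniformly. On $W$ we
have $|\lambda^N|\to\infty$ uniformly, and
\[
\varphi(z+tv)=h(v)\,t^d+O(|t|^{d-1})\qquad(|t|\to\infty)
\]
uniformly in $z\in W$. Hence $|\varphi\circ\theta|\to\infty$ uniformly on $W$.
\end{proof}

For $j=1,2,\dots$ put $\rho_j=\sqrt{1-1/j}$. Define
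$u_j(z)=\sqrt{|z|^2-\rho_j^2}$ for $|z|\ge\rho_j$, and consider the compact
spherical shell
\[
A_j=\Bigl\{z:\ \frac1{4j}\le u_j(z)\le\frac1{2j}\Bigr\}.
\]
Since $\rho_{j+1}^2-\rho_j^2=\frac1{j(j+1)}>\frac1{4j^2}$, we have
$\rho_j<|z|<\rho_{j+1}$ on $A_j$. In particular, the shells are pairwise
disjoint subsets of $\B$.

The open sets $\{z:|\langle z,a\rangle|>\rho_j\}$ with $|a|=1$ cover $A_j$, as
one sees by taking $a=z/|z|$. Choose a finite subcover for each $j$. List the
chosen unit vectors in one sequence $a_1,a_2,\dots$, first those for $A_1$,
then those for $A_2$, and so on. Let $I_j$ be the block of indices used for
$A_j$, and note that $k\ge j$ for $k\in I_j$.

For $k\in I_j$ put $q_k(z)=|\langle z,a_k\rangle|^2-\rho_j^2$. The closed ball
$\overline\B$ is the union of its three compact subsets
\[
K_k=\{q_k\le0\},\qquad
S_k=\{0\le q_k\le4^{-k}\},\qquad
W_k=\{q_k\ge4^{-k}\}.
\]
Choose $s_k>0$ with $\rho_j^2<s_k^2<\rho_j^2+4^{-k}$. The linear form
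$\langle\,\cdot\,,a_k\rangle/s_k$ has modulus less than $1$ on $K_k$ and
greater than $1$ on $W_k$. Starting from $F_0=\mathrm{id}$,
Lemma~\ref{lem:shear} therefore gives successive shears $\theta_k$ such that
$F_k=F_{k-1}\circ\theta_k$ and its first component $f_k$ satisfy
\begin{equation}\label{eq:step}
|F_k-F_{k-1}|<2^{-k}\ \text{ on }K_k,
\qquad
|f_k|>k+1\ \text{ on }W_k.
\end{equation}
For $k\in I_j$ the set $K_k$ contains the ball $\{|z|\le\rho_j\}$, and
$\rho_j\to1$. Hence $F_k$ converges locally uniformly on $\B$ to a holomorphic
map $F$. The derivatives converge too, so $\det DF=1$. Let $f$ be the first
component of $F$.

\section{Completeness: proof of (a)}

\subsection*{Step 1: where $f$ is small}
We claim that
\begin{equation}\label{eq:trap}
\{z\in A_j:\ |f(z)|\le j\}\subset\bigcup_{k\in I_j}S_k .
\end{equation}
Let $z$ belong to the left side. By the choice of the cover, $q_k(z)>0$ for
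some $k\in I_j$. Take the largest such $k$. Then $z\in K_i$ for every $i>k$:
for $i\in I_j$ by maximality, and for $i$ in a later block because
$|z|<\rho_{j+1}$. The first inequality in \eqref{eq:step} gives
\[
|f_k(z)|\le|f(z)|+\sum_{i>k}2^{-i}\le j+1\le k+1 .
\]
By the second inequality, $z\notin W_k$. Since $q_k(z)>0$, we get $z\in S_k$.

\subsection*{Step 2: crossing one shell}
Let $k\in I_j$, and let $d_k(z)$ be the distance from $z$ to the line $\C a_k$.
By Pythagoras' theorem $|z|^2=d_k(z)^2+|\langle z,a_k\rangle|^2$, that is,
$u_j^2=d_k^2+q_k$. Thus $d_k\le u_j\le d_k+2^{-k}$ on $S_k$. Since $d_k$ is
$1$-Lipschitz,
\begin{equation}\label{eq:lip}
u_j(y)-u_j(x)\le|y-x|+2^{-k}\qquad\text{for all }x,y\in S_k .
\end{equation}

Let $\sigma\colon[\alpha,\beta]\to A_j$ be a path from the inner to the outer
boundary sphere of $A_j$ on which $|f|\le j$. By \eqref{eq:trap}, it lies in
the union of the finitely many closed sets $S_k$, $k\in I_j$. Put $t_0=\alpha$.
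If $t_{i-1}<\beta$, choose $k_i\in I_j$ such that $\sigma(t)\in S_{k_i}$ for
times $t>t_{i-1}$ arbitrarily close to $t_{i-1}$, and let $t_i$ be the last
time at which $\sigma$ is in $S_{k_i}$. Then $t_i>t_{i-1}$, and both
$\sigma(t_{i-1})$ and $\sigma(t_i)$ lie in $S_{k_i}$. No index is chosen twice,
because $\sigma$ does not return to $S_{k_i}$ after time $t_i$. So we reach
$\beta$ in finitely many steps. Adding the inequalities \eqref{eq:lip} for the
pairs $\sigma(t_{i-1}),\sigma(t_i)$ gives
\begin{equation}\label{eq:cross}
\frac1{4j}=u_j(\sigma(\beta))-u_j(\sigma(\alpha))
\le\length(\sigma)+\sum_{k\in I_j}2^{-k}.
\end{equation}

\subsection*{Step 3: summing over the shells}
Let $\gamma$ be a divergent path on which $f$ is bounded. Choose $j_0$ such
that $|f|\le j_0$ on $\gamma$ and $|\gamma(0)|\le\rho_{j_0}$. For each
$j\ge j_0$, some subpath of $\gamma$ runs within $A_j$ from the inner to the
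outer boundary sphere. These subpaths are disjoint, so \eqref{eq:cross} yields
\[
\length(\gamma)\ge\sum_{j\ge j_0}\frac1{4j}-\sum_{k\ge1}2^{-k}=\infty .
\]
This proves (a).

\section{The leaves are discs: proof of (b)}

The following general fact completes the proof of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:discs}
Suppose that holomorphic automorphisms $F_k$ of $\C^n$ converge locally
uniformly on $\B$ to a map $F$ whose Jacobian determinant has no zeros. Then
$F$ is injective, and for every affine complex line $\Lambda$, each connected
component of $F^{-1}(\Lambda)$ is biholomorphic to $\D$.
\end{lemma}

\begin{proof}
The usual proof of the inverse function theorem shows that
\begin{equation}\label{eq:inv}
F_k^{-1}\circ F\to\mathrm{id}\qquad\text{locally uniformly on }\B .
\end{equation}
In detail, fix $p\in\B$ and put $T=DF(p)^{-1}$. Choose a ball
$\{|x-p|\le2\delta\}\subset\B$ on which $\|I-T\,DF_k\|\le\frac12$ for all large
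$k$. Let $\eta_k$ be the maximum of $|T(F_k(z)-F(z))|$ over $|z-p|\le\delta$,
so that $\eta_k\to0$. For $k$ large and any such $z$, the map
$x\mapsto x-T(F_k(x)-F(z))$ is a contraction of the ball $\{|x-z|\le2\eta_k\}$
into itself. Its fixed point is $F_k^{-1}(F(z))$, which proves \eqref{eq:inv}.

By \eqref{eq:inv}, $F$ is injective. Hence it maps $\B$ biholomorphically onto
the open set $\Omega=F(\B)$, and it suffices to show that each component $U$ of
$\Omega\cap\Lambda$ is biholomorphic to $\D$.

Let $\Gamma\subset U$ be a Jordan curve, and let $w\in\Lambda$ be a point
inside it. The set $F^{-1}(\Gamma)$ is compact in $\B$, so by \eqref{eq:inv}
there is $r<1$ such that $|F_k^{-1}|\le r$ on $\Gamma$ for all large $k$. By
the maximum principle on $\Lambda$, the points $z_k=F_k^{-1}(w)$ satisfy
$|z_k|\le r$ for these $k$. A subsequence converges to a point $z\in\B$, and
$F(z)=\lim F_k(z_k)=w$. Thus the inside of $\Gamma$ lies in $\Omega$, and
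therefore in $U$. So $U$ is simply connected. The map $F^{-1}$ is bounded and
nonconstant on $U$, so $U\ne\Lambda$ by Liouville's theorem. By the Riemann
mapping theorem, $U$ is biholomorphic to $\D$.
\end{proof}

\begin{remark}
For each $1\le m<n$, the first $m$ components of $F$ define a nonsingular
foliation of $\B$ by complete closed submanifolds of codimension $m$. This
recovers the existence of such foliations, proved in \cite{A}. If one only
wants a function with property (a), as needed for the complete hypersurfaces of
\cite{G}, even the shears are unnecessary. The partial sums $f_k$ of
\[
f(z)=\sum_{k\ge1}\bigl(\langle z,a_k\rangle/s_k\bigr)^{N_k}
\]
satisfy $|f_k-f_{k-1}|<2^{-k}$ on $K_k$ and $|f_k|>k+1$ on $W_k$ when the
exponents $N_k$ grow fast enough, and the proof of (a) uses nothing else
about $f$.
\end{remark}

\end{document}
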